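# Central limit theorem for oscillatory integrals and lattice point errors with a rough Gaussian phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic law of oscillatory integrals and exponential sums whose phase $S$ is a Gaussian field with one continuous derivative but not two. The normalized integral converges stably, with all moments, to a complex Gaussian variable whose conditional variance is the local time of $\nabla S$. Under a Hölder condition, the same Gaussian law describes the values of the integral for almost every fixed $S$ as the frequency varies. The proof represents the integral as a Skorohod integral plus a small error. Our main application is the distribution problem for the lattice point error term of such a curve. For almost every curve the error term, divided by the square root of the dilation, has a Gaussian limit distribution, in contrast with the circle. Its variance is a sum of local times over the rational slopes. We also obtain the limit law of a wave behind a deep phase screen with fractal slope in every dimension, including a proof of the $K$-distribution found by Jakeman.

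*Keywords:* stationary phase, lattice points, Skorohod integral, local time, stable convergence.

## 1. Introduction

We establish a principle of stationary phase for Gaussian phases that are $C^1$ but not $C^2$, and use it to find the distribution of the lattice point error term for curves of this regularity. The phase is $S=\Phi+g$. Here $g$ is a $C^1$ function on an open subset of $\mathbb R^d$, and $\Phi$ is a Gaussian field whose gradient is at least as rough as a fractional Brownian motion with Hurst parameter $H<1$. The precise conditions are in Section 4. The model case is integrated fractional Brownian motion.

Write $e(t)=e^{2\pi it}$. For a smooth phase with nondegenerate critical points, $\lambda^{d/2}\int a\,e(\lambda S)$ is asymptotically a finite sum with one term per critical point. Our phases have no Hessian. We prove instead that, as $\lambda\to\infty$,
$$
\lambda^{d/2}\int a(y)\,e(\lambda S(y))\,dy\ \xrightarrow{\ \mathcal L\ }\ \Big(\int |a(y)|^2\,\delta_0(\nabla S(y))\,dy\Big)^{1/2}Z, \tag{1.1}
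$$
where $Z$ is a standard complex Gaussian variable independent of $\Phi$. A similar statement holds for exponential sums.

Now let $d=1$ and $S>0$. Let $N(\lambda)$ count the integer points $(j,l)$ with $0<j\le\lambda$ and $0<l\le\lambda S(j/\lambda)$. With $\psi(t)=t-\lfloor t\rfloor-\frac12$, define the error term $P$ by
$$
N(\lambda)=\lambda^2\int_0^1S(y)\,dy-\lambda\Big(\frac12+\frac{S(0)}2+\psi(\lambda)S(1)\Big)+P(\lambda). \tag{1.2}
$$
The linear term comes from the three straight sides of the region. Suppose that $S'$ is Hölder continuous. We show that for almost every curve, the law of $P(\lambda)/\sqrt\lambda$, with $\lambda$ uniform on $[1,\Lambda]$, converges as $\Lambda\to\infty$ to a centered Gaussian law with variance
$$
\sigma^2=\frac{\zeta(3)}{2\pi^2}\sum_{k/q\in\mathbb Q}\frac{\ell(k/q)}{q^3}>0. \tag{1.3}
$$
The fractions are in lowest terms, and $\ell$ is the local time of $S'$ on $[0,1]$.

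The proof uses Malliavin calculus. A Cameron–Martin shift that is constant near $y$ rotates $e(\lambda S)$ near $y$. Below regularity $C^2$, such a rotation is cheap even on a ball much smaller than $\lambda^{-1/2}$. These shifts turn the integral into a Skorohod integral, up to a negligible term. We then apply a variant of the central limit theorem for Skorohod integrals of Nourdin and Nualart [16] and its multidimensional version by Harnett and Nualart [8].

Heath-Brown [9] proved that the normalized error term of the circle has a limit distribution. This distribution is not Gaussian; see also [5]. Bleher [4] obtained limit distributions for smooth ovals of positive curvature. These results rest on an almost periodic expansion that requires curvature. Sinai [19] and Major [15] considered random curves less regular than $C^2$ and proved a Poisson law for the lattice points in strips of bounded area. To our knowledge, the distribution of the full error term has remained open for curves of that regularity. Formula (1.3) is the analogue of Kendall's variance formula for ovals [13], with local time replacing the radius of curvature.

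The integral (1.1) also describes a wave behind a random phase screen with fractal slope. For such screens Jakeman [12] and Goodman and Narayan [7] computed the contrast of the intensity by the methods of physical optics. Jakeman also derived the $K$-distribution for $d=1$, $H=1/2$. We prove convergence of the wave field itself for all $d$ and $H$. Rigorous speckle theorems such as that of Bal and Nair [1] concern a different regime, in which the limit is Gaussian and not a mixture.

Local time appears as a conditional variance for additive functionals of fractional Brownian motion [10], and in Clark's theorem on a Markov particle in a periodic potential [6]. Our construction of local time follows Berman [3]. The almost sure theorem is in the spirit of Salem and Zygmund [18], and its proof uses averaged characteristic functions as in [2, 11].

Section 2 fixes notation, and Section 3 contains two abstract limit theorems. The main results are proved in Section 4 and applied in Section 5. Three technical lemmas are proved in Section 6.

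## 2. Preliminaries and notation

Let $\Phi$ be a centered real Gaussian field on an open set $U\subset\mathbb R^d$, generating the $\sigma$-algebra $\mathcal F$. We write $\Phi(y)=X(k_y)$, where $X$ is an isonormal process over a real Hilbert space $\mathfrak H$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and the Sobolev norm is $\|\varphi\|_{(s)}^2=\int|\hat\varphi(\xi)|^2(1+|\xi|^2)^s\,d\xi$.

For centered jointly Gaussian $A,B,Y$ we have $\mathbb E[ABe^{iY}]=(\mathbb E[AB]-\mathbb E[AY]\,\mathbb E[BY])\,e^{-\|Y\|_2^2/2}$. Hence
$$
\big|\mathbb E[ABe^{iY}]\big|\le2\|A\|_2\|B\|_2\,e^{-\|Y\|_2^2/4}. \tag{2.1}
$$

To treat integrals and sums together, let $\nu$ be either Lebesgue measure on $\mathbb R^d$ (the *integral case*) or counting measure on $\mathbb Z^d$ (the *lattice case*). For $\lambda\ge1$ set $\int f\,d\nu_\lambda=\lambda^{-d}\int f(\xi/\lambda)\,\nu(d\xi)$. For fixed $c,\rho_0>0$ and $q<d$, and uniformly in $y\in\mathbb R^d$, $m\ge1$ and $\rho\ge c/\lambda$,
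$$
\nu_\lambda(B(y,\rho))\le C\rho^d,\qquad
\int e^{-cm^2\lambda^2|z-y|^2}\nu_\lambda(dz)\le C\lambda^{-d},\qquad
\int_{0<|z|\le\rho_0}|z|^{-q}\nu_\lambda(dz)\le C. \tag{2.2}
$$

A centered complex Gaussian vector $Z$ has law $\mathcal{CN}(0,\Sigma)$ if $\mathbb E[Z_j\bar Z_k]=\Sigma_{jk}$ and $\mathbb E[Z_jZ_k]=0$. A function $h$ has *limit distribution* $\mu$ if the law of $h(\lambda)$, with $\lambda$ uniform on $[1,\Lambda]$, converges weakly to $\mu$ as $\Lambda\to\infty$.

### 2.1. Malliavin calculus

We refer to [17] for the derivative $D$, its domain $\mathbb D^{1,2}$ and the Skorohod integral $\delta$. For $Y\in\mathbb D^{1,2}$, $u\in\operatorname{Dom}\delta$ and $h\in\mathfrak H$,
$$
\mathbb E[Y\delta(u)]=\mathbb E\langle DY,u\rangle,\qquad \delta(Yh)=YX(h)-\langle DY,h\rangle. \tag{2.3}
$$
We extend $D$ and $\delta$ complex linearly, and $\langle\cdot,\cdot\rangle$ complex *bilinearly*. For $\mathfrak H$-valued $u$ we put $\|u\|_2^2=\mathbb E\langle u,\bar u\rangle$.

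## 3. Two central limit theorems for Skorohod integrals

**Definition 3.1.** Random vectors $F_\lambda$ converge *stably* to $F$, defined on an extension of the probability space, if $\mathbb E[Yf(F_\lambda)]\to\mathbb E[Yf(F)]$ for all bounded continuous $f$ and all bounded $\mathcal F$-measurable $Y$.

The first result is a complex variant of the first order case of the theorems in [8, 16]. Its proof uses the same equation for the characteristic function.

**Theorem 3.2.** *Let $F^1_\lambda,\dots,F^n_\lambda\in\mathbb D^{1,2}$ be complex valued and bounded in $L^2$. Suppose there are $u^j_\lambda\in\operatorname{Dom}\delta$ and a random nonnegative Hermitian matrix $\Sigma$ such that, for all $j,k$:*

*(a) $\|u^j_\lambda\|_2+\|F^j_\lambda-\delta(u^j_\lambda)\|_2\to0$;*

*(b) $\langle u^j_\lambda,DF^k_\lambda\rangle\to0$ and $\langle u^j_\lambda,D\bar F^k_\lambda\rangle\to\Sigma_{jk}$ in $L^1$.*

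*Then $(F^j_\lambda)_j$ converges stably to a vector with conditional law $\mathcal{CN}(0,\Sigma)$ given $\mathcal F$.*

*Proof.* Fix $\theta\in\mathbb C^n$, and put $G_\lambda=\operatorname{Re}\sum\theta_jF^j_\lambda$ and $v_\lambda=\operatorname{Re}\sum\theta_ju^j_\lambda$. By (b), $\langle v_\lambda,DG_\lambda\rangle\to s:=\frac12\sum\theta_j\bar\theta_k\Sigma_{jk}$ in $L^1$. It suffices to show that $e^{itG_\lambda}\to e^{-t^2s/2}$ weakly in $L^2$.

The maps $t\mapsto e^{itG_\lambda}\in L^2$ are uniformly Lipschitz. So every sequence $\lambda_n\to\infty$ has a subsequence along which they converge weakly, for all $t$, to a Lipschitz map $\phi$ with $|\phi(t)|\le1$. For a smooth cylindrical $Y$ that is bounded together with $DY$, (a) and (2.3) give
$$
\frac d{dt}\mathbb E[Ye^{itG_\lambda}]=i\,\mathbb E[YG_\lambda e^{itG_\lambda}]=-t\,\mathbb E\big[Ye^{itG_\lambda}\langle v_\lambda,DG_\lambda\rangle\big]+o(1),
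$$
uniformly in $t$. Integrating and passing to the limit yields $\phi(t)=1-\int_0^t\tau s\,\phi(\tau)\,d\tau$. On each event $\{s\le M\}$ this is a linear equation in $L^2$ with a bounded coefficient. Its only solution is $e^{-t^2s/2}$. ∎

The second result concerns averages over $\lambda$. We write $\operatorname{av}_I$ for the mean over a bounded interval $I$.

**Proposition 3.3.** *Let $G_\lambda$, $\lambda\in I$, and $s$ be bounded real elements of $\mathbb D^{1,2}$. Let $v_\lambda\in\operatorname{Dom}\delta$ be real, with $G_\lambda$ and $v_\lambda$ measurable in $\lambda$. Let $\sigma^2\ge0$ be a random variable, and let $0<\kappa\le1$. Suppose that $\|G_\lambda\|_2,\|\sigma^2\|_2\le C_0$, and that*
$$
\|G_\lambda-\delta(v_\lambda)\|_2,\quad \|\langle v_\lambda,DG_\lambda\rangle-s\|_2,\quad \|s-\sigma^2\|_2,\quad \|\langle v_\lambda,Ds\rangle\|_1\ \le\ \kappa .
$$
*Suppose also that $\|\langle v_\lambda,DG_\mu\rangle\|_2\le\kappa$ for all $(\lambda,\mu)\in I^2$ outside a set of measure $\kappa|I|^2$. Then*
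$$
\mathbb E\,\big|\operatorname{av}_Ie^{itG_\lambda}-e^{-t^2\sigma^2/2}\big|\le C(t,C_0)\,\kappa^{1/2}.
$$

*Proof.* Let $|\tau|\le|t|$, $W_\lambda=(G_\lambda-i\tau s)e^{i\tau G_\lambda}$ and $Y=e^{i\tau G_\lambda}\bar W_\mu$. Then $\|W_\lambda\|_2\le C$. By (2.3),
$$
\mathbb E[W_\lambda\bar W_\mu]=\mathbb E[(G_\lambda-\delta(v_\lambda))Y]+i\tau\,\mathbb E[(\langle v_\lambda,DG_\lambda\rangle-s)Y]+\mathbb E[e^{i\tau G_\lambda}\langle v_\lambda,D\bar W_\mu\rangle].
$$
Moreover, $D\bar W_\mu=(DG_\mu+i\tau Ds)e^{-i\tau G_\mu}-i\tau\bar W_\mu DG_\mu$. Thus $|\mathbb E[W_\lambda\bar W_\mu]|\le C\kappa$ outside the exceptional set, and so $\mathbb E|\operatorname{av}_IW_\lambda|^2\le C\kappa$.

The function $\phi(\tau)=\operatorname{av}_Ie^{i\tau G_\lambda}$ satisfies
$$
\phi'(\tau)+\tau\sigma^2\phi(\tau)=i\operatorname{av}_IW_\lambda+\tau(\sigma^2-s)\phi(\tau).
$$
The right side has $L^1$ norm at most $C\kappa^{1/2}$. Since $\sigma^2\ge0$, variation of constants gives $|\phi(t)-e^{-t^2\sigma^2/2}|\le\int_0^{|t|}|\phi'+\tau\sigma^2\phi|\,d\tau$. ∎

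## 4. Central limit theorem for oscillatory integrals and sums

Throughout this section $\Phi$ satisfies the following two conditions.

**(i)** Its sample paths are $C^1$.

**(ii)** There is $\alpha\in(1,2)$ such that, for each compact $K\subset U$,
$$
\Big|\sum c_j\varphi(y_j)\Big|\le C_K\,\|\varphi\|_{(\alpha+d/2)}\,\Big\|\sum c_j\Phi(y_j)\Big\|_2
$$
for all $\varphi\in C_c^\infty(\mathbb R^d)$ and all finite families $y_j\in K$, $c_j\in\mathbb R$.

For the almost sure theorem we also assume:

**(iii)** For some $\beta\in(0,1]$, locally $\|\nabla\Phi(y)-\nabla\Phi(z)\|_2\le C|y-z|^\beta$.

Set $H=\alpha-1$ and fix $p$ with $d<p<d/H$. An *amplitude* is a bounded Borel function $a:U\to\mathbb C$ that has compact support and is continuous almost everywhere. A *phase* is a field $T=m\Phi+g$, with $m$ a positive integer and $g\in C^1(U)$ real. We study
$$
F_\lambda(a,T)=\lambda^{d/2}\int a(y)\,e(\lambda T(y))\,\nu_\lambda(dy).
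$$

Fix a compact $K\subset U$ whose interior contains the supports of the amplitudes in use. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$. Constants $c,C$ never depend on $\lambda$ or $m$. They depend on $g$ only where its Hölder continuity is used. If $\varphi$ ranges over a bounded subset of $C_c^\infty$ and $0<\rho\le\rho_0$, scaling gives
$$
\|\varphi((\cdot-y)/\rho)\|_{(\alpha+d/2)}\le C\rho^{-\alpha}. \tag{4.1}
$$

**Lemma 4.1.** *For points of $K$ the following hold.*

*(a) $\|\sum c_j\Phi(y_j)\|_2\ge c\,(|\sum c_j|+|\sum c_jy_j|)$.*

*(b) If $|w|,|w'|\le|y-y'|/4$, then $\|\Phi(y+w)-\Phi(y)-\Phi(y'+w')+\Phi(y')\|_2\ge c\,|y-y'|^H|w|$.*

*Proof.* For (a), apply (ii) to functions that agree on $K$ with $1$ or with a coordinate. For (b), let $\rho=|y-y'|$ and $\varphi(z)=|w|^{-1}w\cdot(z-y)\,\chi(2(z-y)/\rho)$. This function equals $|w|$ at $y+w$ and vanishes at the other three points. Its norm is at most $C\rho^{-H}$ by (4.1). ∎

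We now construct the limiting variance. For an amplitude $b$ and a phase $T$, let
$$
\Gamma(\xi)=\int b(y)\,e(-\xi\cdot\nabla T(y))\,dy,\qquad L_M(b,T)=\int_{|\xi|\le M}\Gamma(\xi)\,\nu(d\xi).
$$
Difference quotients in Lemma 4.1 give $\|\xi\cdot\nabla\Phi(y)-\xi'\cdot\nabla\Phi(y')\|_2\ge c\,(|\xi-\xi'|+|y-y'|^H|\xi|)$. Since $e^{-x^2}\le C|x|^{-p}$ and $Hp<d$, it follows that
$$
\big|\mathbb E[\Gamma(\xi)\bar\Gamma(\xi')]\big|\le Ce^{-c|\xi-\xi'|^2}\min(1,|m\xi|^{-p}). \tag{4.2}
$$
As $p>d$, the variables $L_M(b,T)$ converge in $L^2$ to a limit $L(b,T)$, and
$$
\|L(b,T)\|_2\le C,\qquad \|L(b,T)-L_M(b,T)\|_2\le CM^{(d-p)/2}\quad(M\ge1). \tag{4.3}
$$

By (4.2), the cutoff $e^{-2\pi^2\varepsilon|\xi|^2}$ gives the same limit. Let $p_\varepsilon$ be the density of $\mathcal N(0,\varepsilon I)$. In the integral case we obtain
$$
L(b,T)=\lim_{\varepsilon\to0}\int b(y)\,p_\varepsilon(\nabla T(y))\,dy\quad\text{in }L^2, \tag{4.4}
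$$
which is the local time in (1.1). In the lattice case, Poisson summation gives (4.4) with $\sum_{k\in\mathbb Z^d}p_\varepsilon(\nabla T-k)$ in place of $p_\varepsilon(\nabla T)$. In both cases $L(b,T)\ge0$ when $b\ge0$.

The next two theorems are our main results.

**Theorem 4.2.** *Assume (i) and (ii). Let $a_1,\dots,a_n$ be amplitudes and $T_j=m_j\Phi+g_j$ phases. Whenever $m_j=m_k$, suppose either that $g_j=g_k$, or that we are in the integral case and $\nabla g_j\ne\nabla g_k$ almost everywhere. Then $(F_\lambda(a_j,T_j))_j$ converges stably, with all moments, to a vector with conditional law $\mathcal{CN}(0,\Sigma)$, where*
$$
\Sigma_{jk}=L(a_j\bar a_k,T_j)\ \text{ if }T_j=T_k,\qquad \Sigma_{jk}=0\ \text{ otherwise}.
$$

**Theorem 4.3.** *Assume (i)–(iii), and let $S=\Phi+g$ with $\nabla g$ locally $\beta$-Hölder. Let $a$ be real, Lipschitz on a cube whose closure lies in $U$, and zero outside that cube. Let $f$ be a bounded real Borel function of period one, with $\hat f(0)=0$ and $|\hat f(m)|\le C/|m|$. Set*
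$$
G_\lambda=\lambda^{d/2}\int a(y)f(\lambda S(y))\,\nu_\lambda(dy),\qquad \sigma^2=2\sum_{m\ge1}|\hat f(m)|^2L(a^2,mS).
$$
*Then $G_\lambda$ converges stably to a variable with conditional law $\mathcal N(0,\sigma^2)$. Moreover, almost surely, $\lambda\mapsto G_\lambda$ has limit distribution $\mathcal N(0,\sigma^2)$.*

We divide the proofs into four lemmas, the last three of which are proved in Section 6. Put
$$
r=\lambda^{-3/(2\alpha+2)},\qquad \vartheta=\frac{2-\alpha}{2\alpha+2}>0,
$$
so that
$$
\lambda^{-1}r^{-\alpha}=\lambda^{-\vartheta},\qquad \lambda r^2=\lambda^{-2\vartheta},\qquad \lambda r\ge\lambda^{1/4}.
$$
By (ii), (4.1) and the Riesz representation theorem, there are $h_y\in\mathfrak H$, depending continuously on $y$, such that
$$
\langle h_y,k_z\rangle=\chi((z-y)/r)\quad(z\in K),\qquad \|h_y\|_{\mathfrak H}\le Cr^{-\alpha}.
$$
Define
$$
u_\lambda(a,T)=\frac{i\lambda^{d/2}}{2\pi m\lambda}\int a(y)\,e(\lambda T(y))\,h_y\,\nu_\lambda(dy).
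$$

**Lemma 4.4.** *Let $F=F_\lambda(a,T)$ and $u=u_\lambda(a,T)$. Then $\|F\|_2\le C$, $u\in\operatorname{Dom}\delta$, and $\|u\|_2+\|\delta(u)-F\|_2\le C\lambda^{-\vartheta}$.*

*Proof.* We have $De(\lambda T(y))=2\pi im\lambda\,e(\lambda T(y))\,k_y$ and $\langle h_y,k_y\rangle=1$. Integrating the second identity of (2.3) in $y$ gives $u\in\operatorname{Dom}\delta$ and
$$
\delta(u)-F=\frac{i\lambda^{d/2}}{2\pi m\lambda}\int a(y)\,e(\lambda T(y))\,X(h_y)\,\nu_\lambda(dy).
$$
By Lemma 4.1(a), $\|\Phi(y)-\Phi(z)\|_2\ge c|y-z|$. Hence (2.1) and (2.2) yield
$$
\|u\|_2^2+\|\delta(u)-F\|_2^2\le C\lambda^{d-2}r^{-2\alpha}\iint_{K^2}e^{-c\lambda^2|y-z|^2}\nu_\lambda(dy)\,\nu_\lambda(dz)\le C\lambda^{-2\vartheta}.
$$
The same computation without the factor $\lambda^{-2}r^{-2\alpha}$ bounds $\|F\|_2^2$. ∎

Let $T'=m'\Phi+g'$ be a second phase, and let $\mu\ge1$ lie in $[\lambda/2,2\lambda]$. Write $F^+=F_\mu(a',T')$, $F^-=\overline{F^+}$, $a^+=a'$ and $a^-=\overline{a'}$. The definitions give
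$$
\langle u_\lambda(a,T),DF^\pm\rangle=\mp\frac{m'\mu}{m\lambda}(\lambda\mu)^{d/2}\iint a(y)\,a^\pm(z)\,e\big(\lambda T(y)\pm\mu T'(z)\big)\,\chi\Big(\frac{z-y}r\Big)\,\nu_\lambda(dy)\,\nu_\mu(dz). \tag{4.5}
$$
This quantity is small unless the two frequencies cancel.

**Lemma 4.5.** *If $\omega=|m\lambda\pm m'\mu|>0$, then*
$$
\|\langle u_\lambda(a,T),DF^\pm\rangle\|_2\le Cm'\lambda^{-d\vartheta}\,(1+m'\lambda/\omega)^{d/2}.
$$

**Lemma 4.6.** *Let $m=m'$, $\mu=\lambda$ and $1\le M\le\lambda r/2$, and put*
$$
\Gamma_\lambda(\xi)=\int a(y)\,\overline{a'(y+\xi/\lambda)}\;e\big(\lambda T(y)-\lambda T'(y+\xi/\lambda)\big)\,\nu_\lambda(dy).
$$
*Then*
$$
\Big\|\langle u_\lambda(a,T),DF^-\rangle-\int_{|\xi|\le M}\Gamma_\lambda\,d\nu\Big\|_2\le C\big(\lambda^{-d\vartheta}+M^{(d-p)/2}\big).
$$

**Lemma 4.7.** *For every $q<\infty$, $\|F_\lambda(a,T)\|_q$ is bounded uniformly in $\lambda\ge1$ and in the phase $T$.*

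*Proof of Theorem 4.2.* We apply Theorem 3.2 to $F^j_\lambda=F_\lambda(a_j,T_j)$ and $u^j_\lambda=u_\lambda(a_j,T_j)$. Condition (a) is Lemma 4.4. Lemma 4.5 shows that $\langle u^j_\lambda,DF^k_\lambda\rangle\to0$, and that $\langle u^j_\lambda,D\bar F^k_\lambda\rangle\to0$ if $m_j\ne m_k$.

Suppose $m_j=m_k$, and form $\Gamma_\lambda$ from $(a_j,T_j)$ and $(a_k,T_k)$. These variables are uniformly bounded. Fix $\xi$ and a sample path. By (i), $\lambda(T_k(y+\xi/\lambda)-T_k(y))\to\xi\cdot\nabla T_k(y)$ uniformly on the support of $a_j$.

If $g_j=g_k$, the amplitudes being continuous almost everywhere, $\Gamma_\lambda(\xi)$ converges to $\Gamma(\xi)$ with $b=a_j\bar a_k$. Otherwise we are in the integral case, and
$$
\Gamma_\lambda(\xi)=\int a_j\bar a_k\,e(-\xi\cdot\nabla T_k)\,e(\lambda(g_j-g_k))\,dy+o(1).
$$
This tends to zero by the Riemann–Lebesgue lemma. Indeed, the gradient of $g_j-g_k$ is nonzero almost everywhere, so this function maps $a_j\bar a_k\,e(-\xi\cdot\nabla T_k)\,dy$ to an absolutely continuous measure.

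In Lemma 4.6, let $\lambda\to\infty$ by dominated convergence, and then $M\to\infty$ by (4.3). This gives condition (b). The matrix $\Sigma$ is nonnegative by (4.4) and its lattice version. The moments converge by Lemma 4.7. ∎

*Proof of Theorem 4.3.*

*Step 1: truncation.* Let $F_{m,\lambda}=F_\lambda(a,mS)$ and $F_{-m,\lambda}=\bar F_{m,\lambda}$ for $m\ge1$. Put $G^M_\lambda=\sum_{0<|m|\le M}\hat f(m)F_{m,\lambda}$.

By Lemma 4.1(a), $\|m\Phi(y)-m'\Phi(z)\|_2\ge c|m-m'|$. For $m\ne m'$ this gives $|\mathbb E[F_{m,\lambda}\bar F_{m',\lambda}]|\le C\lambda^de^{-c\lambda^2(m-m')^2}$. Together with Lemma 4.4, we get
$$
|\mathbb E[F_{m,\lambda}\bar F_{m',\lambda}]|\le Ce^{-c(m-m')^2}\quad\text{for all }m,m'\ne0.
$$
The variable $\lambda S(y)$ modulo one has a bounded density, uniformly for $y\in K$. So $G^M_\lambda\to G_\lambda$ in $L^2$ as $M\to\infty$, and Schur's test gives
$$
\|G^M_\lambda\|_2\le C,\qquad \|G_\lambda-G^M_\lambda\|_2\le CM^{-1/2}. \tag{4.6}
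$$
Stable convergence now follows from Theorem 4.2, (4.3) and (4.6).

*Step 2: a rate.* Take $a'=a$ and $T'=T=mS$ in Lemma 4.6, and $b=a^2$ in the definition of $\Gamma$. We claim that
$$
\|\Gamma_\lambda(\xi)-\Gamma(\xi)\|_2\le Cm(1+|\xi|)^2\lambda^{-\beta}. \tag{4.7}
$$
Points within distance $C(1+|\xi|)/\lambda$ of the boundary of the cube contribute $O((1+|\xi|)/\lambda)$. At the other points, replacing $a(y+\xi/\lambda)$ by $a(y)$ costs $C|\xi|/\lambda$. By (iii), replacing $\lambda(S(y+\xi/\lambda)-S(y))$ by $\xi\cdot\nabla S(y)$ costs $Cm|\xi|^{1+\beta}\lambda^{-\beta}$. Finally, replacing $\nu_\lambda$ by Lebesgue measure costs $Cm(1+|\xi|)\lambda^{-\beta}$. This proves (4.7).

*Step 3: one block of frequencies.* Fix $\eta\in(0,1]$, let $I=[\Lambda,(1+\eta)\Lambda]$ with $\Lambda$ large, and let $M=\lfloor\Lambda^\varepsilon\rfloor$ with $0<\varepsilon<1/4$. We apply Proposition 3.3 to $G^M_\lambda$, with
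$$
v_\lambda=2\operatorname{Re}\sum_{m=1}^M\hat f(m)\,u_\lambda(a,mS),\qquad s=2\sum_{m=1}^M|\hat f(m)|^2L_M(a^2,mS).
$$
The variables $G^M_\lambda$ and $s$ are real and bounded. Differentiating under the integral gives $\|Ds\|_{\mathfrak H}\le CM^{d+2}$.

Call $(\lambda,\mu)\in I^2$ exceptional if $|m\lambda-m'\mu|<\Lambda^{1-\vartheta}$ for some $1\le m,m'\le M$. Such pairs have measure at most $C_\eta M^2\Lambda^{-\vartheta}|I|^2$. Lemmas 4.4–4.6, (4.3) and (4.7) give
$$
\begin{aligned}
\|G^M_\lambda-\delta(v_\lambda)\|_2+\|\langle v_\lambda,Ds\rangle\|_1&\le CM^{d+3}\Lambda^{-\vartheta},\\
\|\langle v_\lambda,DG^M_\lambda\rangle-s\|_2&\le C\big(M^{d+3}\Lambda^{-d\vartheta}+M^{(d-p)/2}+M^{d+3}\Lambda^{-\beta}\big),\\
\|s-\sigma^2\|_2&\le C\big(M^{(d-p)/2}+M^{-1}\big),\\
\|\langle v_\lambda,DG^M_\mu\rangle\|_2&\le CM^{d+3}\Lambda^{-d\vartheta/2},
\end{aligned}
$$
where the last bound holds for nonexceptional pairs. If $\varepsilon$ is small enough, each of these bounds, and the proportion of exceptional pairs, is at most a negative power of $\Lambda$. By Proposition 3.3 and (4.6), there is $\varepsilon'>0$ such that
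$$
\mathbb E\,\big|\operatorname{av}_Ie^{itG_\lambda}-e^{-t^2\sigma^2/2}\big|\le C_{t,\eta}\,\Lambda^{-\varepsilon'}.
$$

*Step 4: conclusion.* This bound is summable along $\Lambda_n=(1+\eta)^n$. So, for fixed $t$, the averages of $e^{itG_\lambda}$ over $[\Lambda_n,\Lambda_{n+1}]$ converge almost surely to $e^{-t^2\sigma^2/2}$. Hence so do the averages over $[1,\Lambda_n]$. For $\Lambda_n\le\Lambda<\Lambda_{n+1}$, the averages over $[1,\Lambda]$ and $[1,\Lambda_n]$ differ by at most $2\eta+o(1)$.

Let $\eta\to0$ along a sequence and apply Fubini's theorem. Almost surely, the characteristic functions converge for almost every $t$. This implies weak convergence. ∎

**Remark 4.8.** Taking $f(t)=\operatorname{Re}(\theta e(t))$ and using Fubini's theorem in $\theta\in\mathbb C$ shows that, almost surely, $F_\lambda(a,S)$ has limit distribution $\mathcal{CN}(0,L(a^2,S))$.

Some roughness is necessary. If $d=1$, $a\in C^1$, and $S\in C^2$ has only nondegenerate critical points, then $\lambda^{1/2}\int a\,e(\lambda S)$ is bounded by van der Corput's lemma. This excludes a Gaussian limit of positive variance. We do not treat the borderline $\alpha=2$.

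## 5. Examples

### 5.1. Stationary and power-law fields

**Proposition 5.1.** *Let $1<\alpha<2$. Conditions (i)–(iii) hold, with $\beta=H$, for the following fields:*

*(a) a stationary field on $\mathbb R^d$ with spectral density comparable to $(1+|\xi|)^{-d-2\alpha}$;*

*(b) the field on $U=\mathbb R^d\setminus\{0\}$ with covariance*
$$
\mathbb E[\Phi(y)\Phi(z)]=c_0\int q_y(\xi)\,\overline{q_z(\xi)}\,|\xi|^{-d-2\alpha}\,d\xi,\qquad q_y(\xi)=e(\xi\cdot y)-1-2\pi i\,\xi\cdot y,\quad c_0>0.
$$

*Proof.* In both cases $\Phi$ is differentiable in mean square, and
$$
\|\nabla\Phi(y)-\nabla\Phi(z)\|_2^2\le C\int|e(\xi\cdot(y-z))-1|^2|\xi|^{-d-2H}d\xi=C|y-z|^{2H}.
$$
This is (iii), and Kolmogorov's criterion gives a version satisfying (i).

In case (a), condition (ii) follows from Fourier inversion and the Cauchy–Schwarz inequality. In case (b), choose $\varphi_0\in C_c^\infty(U)$ equal to $1$ on $K$. Since $\varphi_0\varphi$ vanishes near the origin, $\varphi(y)=\int\widehat{\varphi_0\varphi}(\xi)\,q_y(\xi)\,d\xi$ for $y\in K$. Apply the Cauchy–Schwarz inequality and $\|\varphi_0\varphi\|_{(\alpha+d/2)}\le C\|\varphi\|_{(\alpha+d/2)}$. ∎

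For $d=1$, the derivative of the field (b) is a multiple of fractional Brownian motion with Hurst parameter $H$.

### 5.2. Lattice points under a rough graph

Let $S$ be as in Theorem 4.3, with $[0,1]^d\subset U$. Define
$$
\Delta(\lambda)=\sum_{j\in\mathbb Z^d\cap(0,\lambda]^d}\psi(\lambda S(j/\lambda)),\qquad \ell(x)=\lim_{\varepsilon\to0}\int_{[0,1]^d}p_\varepsilon(\nabla S(y)-x)\,dy.
$$
The limit exists by (4.4). The number of lattice points under the dilated graph, counted with sign where $S<0$, is
$$
N(\lambda)=\sum_j\lfloor\lambda S(j/\lambda)\rfloor=\sum_j\Big(\lambda S(j/\lambda)-\frac12\Big)-\Delta(\lambda).
$$
For $x\in\mathbb Q^d$, let $q(x)$ be the least common denominator of its coordinates.

**Theorem 5.2.** *The variable*
$$
\sigma^2=\frac{\zeta(d+2)}{2\pi^2}\sum_{x\in\mathbb Q^d}\frac{\ell(x)}{q(x)^{d+2}}
$$
*is almost surely finite and positive, and $\lambda^{-d/2}\Delta(\lambda)$ converges stably to a variable with conditional law $\mathcal N(0,\sigma^2)$. Moreover, almost surely:*

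*(a) $\lambda^{-d/2}\Delta(\lambda)$ has limit distribution $\mathcal N(0,\sigma^2)$.*

*(b) $\Delta(\lambda)=O(\lambda^{d/2+\varepsilon})$ for every $\varepsilon>0$.*

*(c) If $d=1$, the error term $P(\lambda)/\sqrt\lambda$ of (1.2) has limit distribution $\mathcal N(0,\sigma^2)$. If, in addition, $S'$ is Hölder continuous of every order below $1/2$, then $P(\lambda)=O(\lambda^{1/2+\varepsilon})$.*

*Proof.* Apply Theorem 4.3 in the lattice case, with $a=\mathbf 1_{(0,1]^d}$ and $f=\psi$, for which $|\hat\psi(m)|=1/(2\pi|m|)$. Since $\nabla S$ is bounded on the cube, only finitely many terms survive in the lattice version of (4.4). Thus
$$
L(a,mS)=m^{-d}\sum_{k\in\mathbb Z^d}\ell(k/m).
$$
Group the terms of $\frac1{2\pi^2}\sum_mm^{-2}L(a,mS)$ according to $x=k/m$. This gives the stated formula for $\sigma^2$, which is finite by (4.3). We have therefore proved stable convergence and (a).

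Next, $\Gamma(0)=1$, so (4.2) gives $\|L(a,mS)-1\|_2^2\le Cm^{-p}$. Hence almost surely some $L(a,mS)$ is positive, and $\sigma^2>0$.

For (b), let $n\le\lambda<n+1$ and $W_m(\lambda)=\sum_{j\in\{1,\dots,n\}^d}e(m\lambda S(j/\lambda))$. The Koksma and Erdős–Turán inequalities [14, Chapter 2] give
$$
|\Delta(\lambda)|\le C+C\sum_{m\le n^d}|W_m(\lambda)|/m.
$$
By Lemma 4.7, $\mathbb P(|W_m(\lambda)|>n^{d/2+\varepsilon})\le C_qn^{-q\varepsilon}$ for every $q$. By the Borel–Cantelli lemma, for all large $n$ none of these events occurs for $m\le n^d$ and $\lambda$ in a grid of mesh $n^{-2d}$. For these $m$, $|W_m'(\lambda)|$ is at most $n^{2d}$ times a finite random constant. This controls the values between grid points and proves (b).

For (c), Euler's summation formula gives
$$
P(\lambda)=-\Delta(\lambda)+\lambda J(\lambda)+O(1),\qquad J(\lambda)=\int_0^1\psi(\lambda y)S'(y)\,dy.
$$
Let $w=S'\mathbf 1_{[0,1]}$. The Fourier series of $\psi$ gives $|J(\lambda)|\le\sum_{m\ge1}|\hat w(m\lambda)|/(\pi m)$. By Plancherel's theorem,
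$$
\|J\|_{L^2(1,\infty)}\le C\|w\|_{L^2}\sum_{m\ge1}m^{-3/2}<\infty.
$$
Therefore $\Lambda^{-1}\int_1^\Lambda\lambda J(\lambda)^2\,d\lambda\to0$. So $P/\sqrt\lambda$ and $-\Delta/\sqrt\lambda$ have the same limit distribution.

Finally, $\psi$ has mean zero on each period. Hence $J(\lambda)=O(\lambda^{-\gamma})$ when $S'$ is $\gamma$-Hölder, and the last assertion follows from (b). ∎

The exponent $1/2$ in (c) is the one conjectured by Hardy for the circle. The theorem says nothing about any prescribed curve, but it applies to almost every perturbation of one. Given $\beta<1$ and $g\in C^{1,\beta}$, take for $\Phi$ a small multiple of the field in Proposition 5.1(a), with $\alpha>1+\beta$. It follows that the curves with a Gaussian error term are dense in $C^{1,\beta}[0,1]$.

### 5.3. Deep phase screens

In the Fresnel approximation, the wave behind a screen $\Phi$ with aperture $a$ is
$$
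\Psi_\lambda(x)=(\lambda/i)^{d/2}\int a(y)\,e\big(\lambda(\tfrac12|x-y|^2+\Phi(y))\big)\,dy.
$$
The ray from $y$ arrives at $y+\nabla\Phi(y)$. Let $T_x=\Phi+\frac12|x-\cdot|^2$. In the integral case, $\mathcal R(x)=L(|a|^2,T_x)$ is the density of rays at $x$.

**Theorem 5.3.** *Assume (i) and (ii), and let $a$ be an amplitude. The finite-dimensional distributions of $(x,z)\mapsto\Psi_\lambda(x+z/\lambda)$ converge stably, with all moments, to those of a conditionally circular Gaussian field. Given $\Phi$, its values at different $x$ are independent, and its covariance at $(x,z)$ and $(x,z')$ is*
$$
\int|a(y)|^2\,e\big((z-z')\cdot(x-y)\big)\,\delta_0\big(y+\nabla\Phi(y)-x\big)\,dy,
$$
*understood as in (4.4). In particular, $|\Psi_\lambda(x)|^2$ converges in law to $\mathcal R(x)$ times an independent exponential variable of mean one, and $\mathbb E|\Psi_\lambda(x)|^{2n}\to n!\,\mathbb E[\mathcal R(x)^n]$.*

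*Proof.* Let $a_{x,z}(y)=a(y)\,e(z\cdot(x-y))$. Then
$$
\Psi_\lambda(x+z/\lambda)=i^{-d/2}\,e(|z|^2/2\lambda)\,F_\lambda(a_{x,z},T_x).
$$
Since $\nabla T_x-\nabla T_{x'}=x'-x$, Theorem 4.2 applies. ∎

**Corollary 5.4.** *Let $d=1$ and $\Phi'=bB$ on $(0,\infty)$, where $B$ is a Brownian motion and $b>0$. Take $a=\mathbf 1_{[1,A]}$ and $x=A/2$. As $\lambda\to\infty$ and then $A\to\infty$, the intensity $|\Psi_\lambda(x)|^2$ converges in law to the $K$-distribution with density $2K_0(2\sqrt t)$. Its $n$th moment converges to $(n!)^2$.*

*Proof.* Proposition 5.1(b) applies with $\alpha=3/2$. Here $\mathcal R(x)$ is the local time at level $A/2$ accumulated by $y+bB_y$ during $[1,A]$.

By the strong Markov property, the total local time at any positive level is exponential. Its mean is $\int_0^\infty(2\pi b^2y)^{-1/2}e^{-y/2b^2}dy=1$. This total dominates $\mathcal R(x)$, and equals it with probability tending to one as $A\to\infty$.

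The limit is thus a product of two independent exponential variables of mean one. Its density is $\int_0^\infty s^{-1}e^{-s-t/s}ds=2K_0(2\sqrt t)$. ∎

## 6. Proofs of the technical lemmas

### 6.1. Proof of Lemma 4.5

Expand the squared modulus of (4.5) and take expectations. By Lemma 4.1(a), the second moment is at most
$$
Cm'^2\lambda^{2d}\int e^{-c|w|^2}\,\nu_\lambda(dy)\,\nu_\lambda(dy')\,\nu_\mu(dz)\,\nu_\mu(dz'),\qquad w=m\lambda(y-y')\pm m'\mu(z-z').
$$
The integral is over points of $K$ with $|z-y|\le r$ and $|z'-y'|\le r$. On this set, $|w|\ge\omega|y-y'|-2m'\mu r$.

Where $\omega|y-y'|\ge4m'\mu r$, we have $|w|\ge\lambda r\ge\lambda^{1/4}$. This part of the integral decays faster than any power of $\lambda$.

On the remaining set we use (2.2) three times. Integration in $z'$ gives $C\lambda^{-d}$, integration in $z$ gives $Cr^d$, and integration in $y'$ gives $Cr^d(1+m'\lambda/\omega)^d$. The second moment is therefore at most $Cm'^2(\lambda r^2)^d(1+m'\lambda/\omega)^d$. Since $\lambda r^2=\lambda^{-2\vartheta}$, the lemma follows. ∎

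### 6.2. Proof of Lemma 4.6

Substituting $z=y+\xi/\lambda$ in (4.5) gives
$$
\langle u_\lambda(a,T),DF^-\rangle=\int\chi(\xi/\lambda r)\,\Gamma_\lambda(\xi)\,\nu(d\xi).
$$
The cutoff equals one for $|\xi|\le M$. So the second moment to be estimated is at most
$$
C\int e^{-c\lambda^2V^2}\,\nu_\lambda(dy)\,\nu_\lambda(dy')\,\nu(d\xi)\,\nu(d\xi'),
$$
where
$$
V=\|\Phi(y+\xi/\lambda)-\Phi(y)-\Phi(y'+\xi'/\lambda)+\Phi(y')\|_2 .
$$
Here $M<|\xi|,|\xi'|\le\lambda r$, and all four points lie in $K$.

Lemma 4.1(a) gives $\lambda V\ge c|\xi-\xi'|$. The region $|y-y'|<4r$ therefore contributes at most $Cr^d(\lambda r)^d=C\lambda^{-2d\vartheta}$.

If $|y-y'|\ge4r$, Lemma 4.1(b) also gives $\lambda V\ge c|y-y'|^H|\xi|$. The integrand is then at most $Ce^{-c|\xi-\xi'|^2}|y-y'|^{-Hp}|\xi|^{-p}$. Since $Hp<d<p$, its integral is at most $CM^{d-p}$ by (2.2). ∎

### 6.3. Proof of Lemma 4.7

Let $\epsilon_i=1$ for $i\le n$ and $\epsilon_i=-1$ for $n<i\le2n$. For $\mathbf y\in K^{2n}$, put $V(\mathbf y)=\|\sum\epsilon_i\Phi(y_i)\|_2$. Then
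$$
\mathbb E|F_\lambda(a,T)|^{2n}\le C\lambda^{nd}\int_{K^{2n}}e^{-\lambda^2V^2}\,d\nu_\lambda^{\otimes2n}.
$$
Splitting the integral into the sets $\{j-1\le\lambda V<j\}$, we see that it suffices to prove
$$
\nu_\lambda^{\otimes2n}\{\mathbf y\in K^{2n}:V(\mathbf y)\le t\}\le Ct^{nd}\qquad(t\ge1/\lambda). \tag{6.1}
$$
We may assume $t\le1$. Fix $\mathbf y$ with $V(\mathbf y)\le t$. For a set $B$ of indices, write
$$
Q(B)=\sum_{i\in B}\epsilon_i,\qquad w(B)=\sum_{i\in B}\epsilon_iy_i.
$$
The full index set $B_0$ has $Q(B_0)=0$, and $|w(B_0)|\le Ct$ by Lemma 4.1(a).

*Step 1: isolated sets.* Let $B$ be a nonempty proper set of indices whose points are at distance at least $\rho>0$ from all the other points. Split $B$ into components by joining points at distance less than $\rho$. For a component $A$ and an index $i_0\in A$, put
$$
\varphi=1-\prod_{i\in A}\big(1-\chi((\cdot-y_i)/\rho)\big).
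$$
This function equals one at the points of $A$ and zero at all the other points. The component has diameter at most $2n\rho$, so (4.1) applies to $\varphi$ and to the coordinates of $\rho^{-1}(\cdot-y_{i_0})\varphi$. Condition (ii) gives, with some $C_1\ge1$,
$$
|Q(A)|\le C_1t\rho^{-\alpha},\qquad |w(A)-Q(A)y_{i_0}|\le Ct\rho^{-H}.
$$
Let $\rho_*=(C_1t)^{1/\alpha}$. If $\rho>\rho_*$, the integer $Q(A)$ must vanish. Summing over the components, we obtain
$$
Q(B)=0,\qquad |w(B)|\le Ct\rho^{-H}\qquad(\rho>\rho_*). \tag{6.2}
$$

*Step 2: a spanning tree.* Take a minimal spanning tree of the $2n$ points, rooted at $y_1$. For an edge $e$, let $v_e$ be the difference of its endpoints, and let $B_e$ be the set of indices that $e$ separates from the root. By minimality, the points of $B_e$ are at distance at least $|v_e|$ from the others.

Call $e$ *long* if $|v_e|>\rho_*$, and *short* otherwise. Deleting the long edges leaves $k$ subtrees. Each subtree $A$ is obtained from $B_0$, or from some $B_e$ with $e$ long, by removing disjoint sets $B_{e'}$ with $e'$ long. By (6.2), $Q(A)=0$. In particular, $A$ has at least two vertices, and $k\le n$.

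Since $Q(A)=0$, the vector $w(A)$ is an integer combination of the vectors $v_e$ of the edges of $A$. An edge ending in a leaf of $A$ has coefficient $\pm1$. Mark one such edge in each subtree.

*Step 3: change of variables.* First pass from $\mathbf y$ to $y_1$ and the vectors $v_e$. Then replace each marked vector by the corresponding $w(A)$. Finally, replace the $w(A)$ by $w(B_0)$ and the $w(B_e)$ with $e$ long. Each change is triangular with integer coefficients and diagonal entries $\pm1$, so it preserves $\nu_\lambda^{\otimes2n}$.

In the new coordinates:

- $y_1$ lies in $K$, and $|w(B_0)|\le Ct$;
- the $2n-2k$ unmarked short edges satisfy $|v_e|\le\rho_*$;
- the $k-1$ long edges satisfy $0<|v_e|\le\operatorname{diam}K$ and $|w(B_e)|\le Ct|v_e|^{-H}$.

By (2.2), the configurations with a given tree, given long edges and given marks have measure at most
$$
C\,t^d\,\rho_*^{\,d(2n-2k)}\Big(t^d\int_{0<|v|\le\operatorname{diam}K}|v|^{-Hd}\,\nu_\lambda(dv)\Big)^{k-1}\le C\,t^{\,dk+\frac2\alpha d(n-k)}\le Ct^{nd}.
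$$
Here we used $H<1$, $\alpha<2$ and $t\le1$. There are finitely many such combinatorial choices, so (6.1) follows. ∎
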